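\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\oQ}{\overline{\mathbb{Q}}}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the planar cascade equation]{A short proof of existence and of the perimeter estimate for the planar cascade equation}
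\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Nadtochiy and Shkolnikov described the jumps of the solid in the Stefan problem with surface tension by minimal solutions of a cascade equation, which are limits of mean-field game equilibria. In the plane, they proved that minimal solutions exist and bounded the perimeter of the resulting solid. We give a short, self-contained proof of both theorems under the original assumptions. The perimeter bound comes from a balance of particle fluxes at each level of the value function, together with an elementary slicing lemma. The approximating equilibria are selected by nearly minimizing a Laplace transform of the lost energy.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

In the Stefan problem with surface tension $\gamma>0$, a solid $\Gamma_s\subset\RR^d$ and a temperature $u(s,\cdot)$ evolve in the time $s$ according to
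\begin{equation}\label{eq:stefan}
\begin{cases}
\partial_s u=\frac12\Delta u & \text{off }\partial\Gamma_s,\\
u=-\gamma H_s,\quad V_s=-\frac12\partial_{\mathbf n_s}u-\frac12\partial_{-\mathbf n_s}u & \text{on }\partial\Gamma_s,
\end{cases}
\end{equation}
where $H_s$, $V_s$ and $\mathbf n_s$ are the mean curvature, the normal speed and the outer normal of the interface. Global weak solutions go back to Luckhaus \cite{Lu}. They are not unique, one reason being that the solid may jump and \eqref{eq:stefan} does not prescribe the outcome. A rule for the jumps, which singles out the so-called physical solutions, was developed in \cite{DIRT}, \cite{DNS} for flat interfaces and in \cite{NS}, \cite{GNS23} for spherical ones.

\medskip

For a growing solid of arbitrary shape, Guo, Nadtochiy and Shkolnikov \cite{GNS24} proposed to resolve a jump at time $s$ on a fast time scale. The fast time $w(x)$ at which the solid reaches $x$ should solve the \textit{cascade equation}
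\begin{equation}\label{eq:cascade}
\dv\bigg(\frac{\nabla w}{|\nabla w|}\Big(\frac1{|\nabla w|}+\gamma\Big)\bigg)=-1-u(s-,\cdot)
\end{equation}
outside of $\Gamma:=\Gamma_{s-}$, with $w=0$ and $\partial_{\mathbf n}w=1/V_0$ on $\partial\Gamma$ for a given initial speed $V_0\ge0$. They introduced a notion of minimal solution to \eqref{eq:cascade}. For $d=2$, they showed that such solutions exist and that the set $\{w<\infty\}$ obeys a perimeter estimate. Our purpose is to give a simpler proof of these two theorems. We are not aware of any proof other than the original one.

\medskip

We first recall the setting of \cite{GNS24}, taking $d=2$. The set $\Gamma$ is Borel and has non-zero perimeter. We write $\partial_*E$ for the measure-theoretic boundary of a set $E$, $\|\partial E\|$ for its perimeter measure, and $\Per(E):=\|\partial E\|(\RR^2)$. The data $V_0$ and $u(s-,\cdot)$ enter through
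\[
\pi(\dd x):=(\gamma+V_0(x))\,\bone_{\partial_*\Gamma}(x)\,\cH^1(\dd x),\qquad f:=(1+u(s-,\cdot))\,\bone_{\RR^2\setminus\oG},
\]
and we assume throughout that
\begin{equation}\label{eq:ass}
\Per(\Gamma)<\infty,\qquad \pi(\RR^2)<\infty,\qquad \int_{\RR^2}f^-\,\dd x<\infty.
\end{equation}

Let $\cY$ be the set of $1$-Lipschitz paths $y:[0,\infty)\to\RR^2$ that first hit $\oG$ at a finite time $\theta$ and are constant afterwards, with the metric $\|y-\hat y\|_\infty+|\theta-\hat\theta|$. A particle is a pair $(y,\beta)\in\cY\times\RR_+$, where $\beta$ is its killing time. Given a function $L$, the cost that remains to be paid at time $r\in[0,\theta]$ is
\[
c_r:=\int_r^\theta L^+(y_z)\,\dd z.
\]

\begin{definition}[{\cite[Definition 1.1]{GNS24}}]\label{def:equi}
An \textit{equilibrium} $(\kappa,\QQ,L)$ consists of a number $\kappa\in(0,\infty)$, a Borel probability measure $\QQ$ on $\cY\times\RR_+$ and an upper semicontinuous $L:\RR^2\to\RR\setminus\{0\}$ with the following properties.
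\begin{enumerate}
\item[(E1)] $\QQ$ minimizes the expectation of $c_0$ among all laws with the same distribution of $y_0$.
\item[(E2)] For some $T<\infty$, it holds $\QQ$-a.s.\ that $c_0\le T$, that $\beta\le\theta$, and that $y_\theta\in\partial_*\Gamma$ if $\beta=\theta$.
\item[(E3)] The occupation measure $\oQ(\dd x):=\EE^\QQ\big[\int_0^\beta\bone_{\{y_r\in\dd x\}}\,\dd r\big]$ satisfies
\[
\kappa L^+\,\oQ=(1+\gamma L)\,\dd x,\qquad L^-\,\oQ=0
\]
when tested against functions in $C_c^\infty(\RR^2)$.
\end{enumerate}
\end{definition}

The \textit{arrival time function} of an equilibrium is
\[
w^{\QQ,L}(x):=\inf\big\{t\ge0:\,x\in\Gamma\cup\supp\oQ_t\big\},\qquad
\oQ_t(\dd x):=\EE^\QQ\bigg[\int_0^\beta\bone_{\{y_r\in\dd x,\;c_r<t\}}\,\dd r\bigg].
\]
(In \cite{GNS24}, the constraint $c_r<t$ is written, equivalently, as a lower limit of integration.) Its \textit{initial energy} $\rho$ and its \textit{excess loss of energy} $\be$ are the measures
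\begin{align}
\rho(\dd x)&:=\kappa\,\QQ(y_\theta\in\dd x,\,\beta=\theta),\nonumber\\
\be(\dd x)&:=\kappa\,\QQ(y_0\in\dd x,\,\theta=0)
+\bone_{\{w^{\QQ,L}<\infty\}\setminus\oG}\,\big(\kappa\,\QQ(y_0\in\dd x)-\kappa\,\QQ(y_\beta\in\dd x)-f\,\dd x\big).\label{eq:e}
\end{align}
The equilibrium is \textit{admissible} if $\be\ge0$. In that case, the cumulative loss $\bE_t:=\be(\{w^{\QQ,L}\le t\})$ is non-negative and non-decreasing in $t$. Below, $\rho>\pi$ means that $\rho\ge\pi$, with strict inequality on every set of positive $\rho$-measure.

\begin{definition}[{\cite[Definition 1.3]{GNS24}}]\label{def:min}
A function $w:\RR^2\to[0,\infty]$ is a \textit{minimal solution} to \eqref{eq:cascade} if there is a sequence of admissible equilibria whose arrival time functions $w^n$, initial energies $\rho^n$ and cumulative losses $\bE^n$ satisfy the following for every $T>0$.
\begin{enumerate}[(i)]
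\item $\rho^n>\pi$, $\rho^n(\RR^2)\to\pi(\RR^2)$, and $w^n\wedge T\to w\wedge T$ in $L^1_{\mathrm{loc}}$.
\item For any other sequence of admissible equilibria with $\hat\rho^n=\rho^n$ and $\hat\bE^n\le\bE^n$ on $[0,T]$,
\[
\liminf_{n\to\infty}\big(\hat\bE^n_t-\bE^n_r\big)\ge0,\qquad 0\le r<t<T.
\]
\end{enumerate}
\end{definition}

The two results that we reprove are Theorems 1.4 and 1.6 of \cite{GNS24}.

\begin{theorem}\label{thm:exist}
Under \eqref{eq:ass}, the equation \eqref{eq:cascade} has a minimal solution.
\end{theorem}

\begin{theorem}\label{thm:peri}
Under \eqref{eq:ass}, every minimal solution $w$ satisfies
\[
\Per(\{w<\infty\})\le\frac1\gamma\int_{\partial_*\Gamma}(\gamma+V_0)\,\dd\cH^1-\frac1\gamma\int_{\{w<\infty\}\setminus\oG}(1+u(s-,x))\,\dd x.
\]
\end{theorem}

\begin{remark}
We keep the overall plan of \cite{GNS24}, which is to bound perimeters for equilibria and then use compactness in $\mathrm{BV}$. Three further ideas are also taken from there. The region missed by the particles consists of plateaus of the value function $v$; the particle flux through a level of $v$ dominates $\gamma$ times the perimeter; and particles cannot cross the boundary of a plateau, since three disjoint sets cannot all have density $1/2$ at one point.

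The last of these is the main difficulty. It is handled in \cite[Proposition 3.17, Lemma 3.18, Corollary 3.19]{GNS24} through the decomposition of planar sets of finite perimeter into Jordan curves \cite{ACMM}. We replace that argument by the slicing Lemma \ref{le:slice}, applied directly to $\{v<t\}$ and $\{v>t\}$, and by the flux identity \eqref{eq:local}. We also have no need for truncated equilibria, the topological boundaries of the plateaus, the coarea formula, or a measurable selection theorem. Lemma \ref{le:slice} is an elementary planar form of a known phenomenon: a set of finite perimeter is thin for the $1$-capacity at $\cH^{d-1}$-a.e.\ point where its density is zero (cf.\ \cite[Lemma 3.3]{La}).
\end{remark}

\begin{remark}
In \cite[Subsection 4.1]{GNS24}, the $n$-th equilibrium in Definition \ref{def:min} is built by a recursion with $n^2$ steps. We obtain it in one step, by nearly minimizing $\int_0^\infty ne^{-nt}\,\bE_t\,\dd t$. Selection by Laplace transforms goes back to Krylov \cite{Kr}. For the Euler equations, large values of the Laplace parameter have been linked to locally optimal dissipation in \cite{BFH} and \cite{FJL}.
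\end{remark}

Section \ref{se:equi} treats a single equilibrium: we describe its arrival time function in Subsection \ref{subse:arrival} and bound the perimeters of the sublevel sets in Subsection \ref{subse:perim}. Theorems \ref{thm:exist} and \ref{thm:peri} are deduced in Section \ref{se:min}. The example in Section \ref{se:example} explains why the argument is confined to the plane. No result of \cite{GNS24} is used in the proofs.

\section{Estimates for equilibria}\label{se:equi}

In this section, we fix an equilibrium $(\kappa,\QQ,L)$ and write $w:=w^{\QQ,L}$, $\EE:=\EE^\QQ$ and
\[
S:=\supp\oQ,\qquad v(x):=\inf\{c_0:\,y\in\cY,\ y_0=x\}.
\]

\subsection{Value function and arrival time function}\label{subse:arrival}

The first lemma unpacks Definition \ref{def:equi}. Its content is essentially that of \cite[Lemmas 3.1 and 3.6]{GNS24}.

\begin{lemma}\label{le:basic}
The following statements hold.
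\begin{enumerate}
\item $\kappa L^+\,\oQ\ge\gamma L^+\,\dd x$. Moreover, $L>0$ on $S$, $L<0$ a.e.\ off $S$, and the measures $\oQ$ and $\bone_S\,\dd x$ have the same null sets.
\item The function $v$ is locally Lipschitz, vanishes on $\oG$, and satisfies $|\nabla v|\le L^+$ a.e. It takes at most countably many values on $\RR^2\setminus S$.
\item $\QQ$-a.s., $v(y_r)=c_r$ for all $r\in[0,\theta]$. On $\{\beta>0\}$, a.s., $y_{[0,\beta]}\subset S$ and $r\mapsto v(y_r)$ is strictly decreasing on $[0,\beta]$. For every $t$, we have $\Leb(S\cap\{v=t\})=0$.
\item $w=v$ on $\Gamma\cup S$, and $w=\infty$ elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $L^-\,\oQ=0$ and $L\neq0$, the measure $\oQ$ is carried by $\{L>0\}$. The measure $L^+\,\oQ$ is finite by (E2), so the first identity in (E3) is an equality of measures. Its left-hand side vanishes on $\{L<0\}$, whence
\[
\kappa L^+\,\oQ=(1+\gamma L)\,\bone_{\{L>0\}}\,\dd x\ge\gamma L^+\,\dd x.
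\]
Thus, $\oQ$ and $\bone_{\{L>0\}}\,\dd x$ have the same null sets. The set $\{L>0\}=\{L\ge0\}$ is closed, so it contains $S$. The difference $\{L>0\}\setminus S$ is $\oQ$-null, and therefore Lebesgue-null.

\smallskip

(2) Clearly, $v=0$ on $\oG$. Concatenating paths and stopping them at $\oG$, we see that every $1$-Lipschitz $z:[0,\ell]\to\RR^2$ satisfies
\begin{equation}\label{eq:dpp}
v(z_0)\le\int_0^\ell L^+(z_r)\,\dd r+v(z_\ell).
\end{equation}
For segments, this gives $|v(x')-v(x)|\le|x'-x|\sup_{[x,x']}L^+$. As $L^+$ is upper semicontinuous, $v$ is locally Lipschitz and $|\nabla v|\le L^+$ wherever $v$ is differentiable. By (1), $v$ is then constant on each of the countably many components of the open set $\RR^2\setminus S$.

\smallskip

(3) Fix $\eps>0$ and cover $\RR^2\setminus\oG$ by countably many open balls $B_j=B(x_j,R_j)\subset\RR^2\setminus\oG$ with $R_j\sup_{B_j}L^+\le\eps$. For each $j$, choose a path from $x_j$ of cost at most $v(x_j)+\eps$. To $x\notin\oG$, assign the path that moves linearly to $x_j$ in time $R_j$ and then follows the chosen path, where $j$ is the first index with $x\in B_j$. To $x\in\oG$, assign the constant path. This assignment is Borel, and the cost is at most $v(x)+3\eps$. Hence, (E1) gives $\EE[c_0]\le\EE[v(y_0)]+3\eps$. Since $\eps$ is arbitrary and $v(y_0)\le c_0\le T$, we get $v(y_0)=c_0$ a.s. By \eqref{eq:dpp},
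\[
c_0=v(y_0)\le(c_0-c_r)+v(y_r)\le c_0,
\]
so $v(y_r)=c_r$ for all $r\in[0,\theta]$.

Next, $S$ is closed and $\oQ(\RR^2\setminus S)=0$. Thus, a.s.\ on $\{\beta>0\}$, we have $y_{[0,\beta]}\subset S\subset\{L>0\}$, and $c_r$ is strictly decreasing on $[0,\beta]$. In particular, $\oQ(\{v=t\})=0$, and the last claim follows from (1).

\smallskip

(4) By (3), $\oQ_t=\bone_{\{v<t\}}\,\oQ$. As $v$ is continuous, $S\cap\{v<t\}\subset\supp\oQ_t\subset S\cap\{v\le t\}$. It remains to recall that $v=0$ on $\Gamma$.
\end{proof}

We now parametrize each particle by the level of $v$. Put $a:=v(y_\beta)$ and $b:=v(y_0)$. For $t\in[a,b]$, let $X_t$ be the position of $y$ at its first entrance into $\{v\le t\}$. By Lemma \ref{le:basic}(3), a.s., $X$ is a continuous curve with
\[
X_a=y_\beta,\qquad X_b=y_0,\qquad v(X_t)=t.
\]

\begin{lemma}\label{le:two}
For every Borel function $g\ge0$,
\begin{equation}\label{eq:occ}
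\gamma\int_{\RR^2}g\,|\nabla v|\,\dd x\le\kappa\,\EE\bigg[\int_a^b g(X_t)\,\dd t\bigg].
\end{equation}
In addition,
\begin{equation}\label{eq:e2}
\be=\rho+\kappa\,\EE\big[\delta_{X_b}-\delta_{X_a}\big]-\bone_S\,f\,\dd x.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{le:basic}(1) and (2), the left-hand side of \eqref{eq:occ} is at most $\kappa\,\EE\big[\int_0^\beta g(y_r)L^+(y_r)\,\dd r\big]$. The substitution $t=v(y_r)=c_r$ turns this into the right-hand side.

The measure $m:=\kappa\,\EE[\delta_{y_0}-\delta_{y_\beta}]$ receives no contribution from $\{\beta=0\}$, so it is carried by $S$. Since $\{w<\infty\}\setminus\oG=S\setminus\oG$, the second summand in \eqref{eq:e} equals $\bone_{\RR^2\setminus\oG}\,m-\bone_S\,f\,\dd x$. The first summand equals $\bone_{\oG}\,m+\rho$, because $y_0\in\oG$ is equivalent to $\theta=0$ and $y_\beta\in\oG$ is equivalent to $\beta=\theta$. Adding the two gives \eqref{eq:e2}.
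\end{proof}

For an admissible equilibrium, \eqref{eq:e2} shows that $f$ is integrable on $S$ and that
\begin{equation}\label{eq:Ebound}
0\le\bE_t\le\be(\RR^2)=\rho(\RR^2)-\int_Sf\,\dd x\le\rho(\RR^2)+\int_{\RR^2}f^-\,\dd x.
\end{equation}

\subsection{Perimeter of the aggregates}\label{subse:perim}

Both main theorems rest on the following counterpart of \cite[Theorem 3.11]{GNS24}.

\begin{theorem}\label{thm:equi}
If the equilibrium is admissible and $\rho\ge\gamma\,\|\partial\Gamma\|$, then
\[
\gamma\Per(\{w<t\})+\int_{\{w<t\}}f\,\dd x\le\rho(\RR^2),\qquad t>0.
\]
\end{theorem}

Write $E^{(0)}$ for the Borel set of points at which $E$ has Lebesgue density zero. It is disjoint from $\partial_*E$. We use three textbook facts; in the first two, $E\subset\RR^2$ has finite perimeter.
\begin{enumerate}
\item[(F1)] $\|\partial E\|=\bone_{\partial_*E}\,\cH^1$, and $E$ has density $0$, $1/2$ or $1$ at $\cH^1$-a.e.\ point \cite[Theorems 3.59 and 3.61]{AFP}.
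\item[(F2)] $\|\partial E\|(B(x,R))=o(R)$ as $R\downarrow0$, for $\cH^1$-a.e.\ $x\notin\partial_*E$ (by (F1) and the density theorem for Hausdorff measures \cite[Section 2.3]{EG}).
\item[(F3)] The total variation is lower semicontinuous in $L^1_{\mathrm{loc}}$, and a uniformly bounded sequence with bounded total variations has an $L^1_{\mathrm{loc}}$-convergent subsequence \cite[Section 5.2]{EG}.
\end{enumerate}

Call a point $x$ \textit{accessible} from a set $G$ if there is a continuous $z:[0,1]\to\RR^2$ with $z_0=x$ and $z_{(0,1]}\subset G$.

\begin{lemma}\label{le:slice}
Let $G\subset\RR^2$ be open and of finite perimeter. Then, there is an $\cH^1$-null Borel set $N$ such that no point of $G^{(0)}\setminus N$ is accessible from $G$.
\end{lemma}

\begin{proof}
By (F2), it is enough to show that a point $x\in G^{(0)}$ with $\|\partial G\|(B(x,R))=o(R)$ is not accessible. Suppose that it is, by a curve $z$, and take $x=0$. Since $0\notin G$, we have $z_1\ne0$, so the curve leaves the square $C=[-R,R]^2$ for all small $R$. Before it does, one of its coordinates, say the first, sweeps out $J=(0,R)$ or $J=(-R,0)$. Hence, every segment $\{x_1\}\times[-R,R]$ with $x_1\in J$ contains a point of $G$.

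As $G$ is open, the standard mollifications $g_\eps$ of $\bone_G$ equal $1$ at that point for all small $\eps$. The maximum of $g_\eps$ on the segment is at most its mean plus its variation, so
\[
1\le\liminf_{\eps\downarrow0}\int_{-R}^R\Big(\frac{g_\eps}{2R}+|\nabla g_\eps|\Big)(x_1,x_2)\,\dd x_2,\qquad x_1\in J.
\]
We integrate over $J$ and apply Fatou's Lemma. Since $\int_C|\nabla g_\eps|\,\dd x\le\|\partial G\|(B(0,2R))$ for small $\eps$, we obtain
\[
R\le\frac{\Leb(G\cap C)}{2R}+\|\partial G\|(B(0,2R))=o(R),
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
For $t\ge0$, we partition the plane into
\[
A_t^-:=\Gamma\cup\{v<t\},\qquad Z_t:=\{v=t\}\setminus\Gamma,\qquad A_t^+:=\{v>t\}.
\]
The sets $A_t^\pm$ are open, with the possible exception of $A_0^-=\Gamma$. The particle fluxes just below and just above the level $t$ are the finite measures
\[
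\sigma_t^-(\dd x):=\kappa\,\QQ(X_t\in\dd x,\ a<t\le b),\qquad
\sigma_t^+(\dd x):=\kappa\,\QQ(X_t\in\dd x,\ a\le t<b),
\]
except that we set $\sigma_0^-:=\rho$.

\medskip

\noindent\textbf{Step 1.} We show that flux dominates perimeter:
\begin{equation}\label{eq:flux}
\gamma\,\|\partial A_t^\pm\|\le\sigma_t^\pm,\qquad t\ge0.
\end{equation}
The locally Lipschitz functions $h_\eps:=1\wedge\frac{(v-t)^+}{\eps}$ converge pointwise to $\bone_{A_t^+}$ as $\eps\downarrow0$. For $\xi\in C_c^1(\RR^2;\RR^2)$, integration by parts and \eqref{eq:occ} give
\[
\gamma\int_{\RR^2}h_\eps\dv\xi\,\dd x\le\frac\gamma\eps\int_{\{t<v<t+\eps\}}|\xi|\,|\nabla v|\,\dd x
\le\kappa\,\EE\bigg[\frac1\eps\int_{[a,b]\cap(t,t+\eps)}|\xi(X_\tau)|\,\dd\tau\bigg].
\]
The quantity inside the expectation is bounded by $\|\xi\|_\infty$ and tends to $|\xi(X_t)|\,\bone_{\{a\le t<b\}}$. Thus, $\gamma\int_{A_t^+}\dv\xi\,\dd x\le\int|\xi|\,\dd\sigma_t^+$. This is \eqref{eq:flux} for $A_t^+$ on open sets, and hence on all Borel sets by outer regularity. For $A_t^-$ with $t>0$, use $1\wedge\frac{(t-v)^+}{\eps}$ in the same way. For $A_0^-$, the claim is our assumption on $\rho$.

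\medskip

\noindent\textbf{Step 2.} Next, we restrict \eqref{eq:e2} to $\{v=t\}$ and to $\{v<t\}$. Recall that $\rho$ is carried by $\partial_*\Gamma\subset\{v=0\}$ and that $\Leb(S\cap\{v=t\})=0$. The identity $\bone_{\{b=t\}}-\bone_{\{a=t\}}=\bone_{\{a<t\le b\}}-\bone_{\{a\le t<b\}}$ then yields
\begin{equation}\label{eq:local}
\sigma_t^--\sigma_t^+=\bone_{\{v=t\}}\,\be\ge0,\qquad t\ge0.
\end{equation}
Likewise, $\bone_{\{a<t\}}-\bone_{\{b<t\}}=\bone_{\{a<t\le b\}}$, Lemma \ref{le:basic}(4) and $f|_\Gamma=0$ yield
\begin{equation}\label{eq:global}
\sigma_t^-(\RR^2)+\be(\{v<t\})=\rho(\RR^2)-\int_{\{w<t\}}f\,\dd x,\qquad t>0.
\end{equation}

\medskip

\noindent\textbf{Step 3.} We claim that the energy lost at the level $t$ pays for the perimeter of $Z_t$:
\begin{equation}\label{eq:plateau}
\gamma\Per(Z_t)\le\be(\{v=t\}),\qquad t\ge0.
\end{equation}
Fix $t$ and drop it from the notation for the sets and the fluxes. By Step 1, the sets $A^\pm$ have finite perimeter. So does $Z$, and $\|\partial Z\|\le\|\partial A^-\|+\|\partial A^+\|$.

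On $\{a\le t<b\}$, the curve $X_{[t,b]}$ shows that $X_t$ is accessible from $A^+$. On $\{a<t\le b\}$, the curve $X_{[a,t]}$ shows that $X_t$ is accessible from $A^-$. Hence, Lemma \ref{le:slice} provides an $\cH^1$-null Borel set $N$ with
\begin{equation}\label{eq:thin}
\sigma^+\big((A^+)^{(0)}\setminus N\big)=0,\qquad\sigma^-\big((A^-)^{(0)}\setminus N\big)=0.
\end{equation}
(For $t=0$, the second equality holds instead because $\sigma^-=\rho$ is carried by $\partial_*\Gamma$.) By (F1), we may enlarge $N$ so that both $A^-$ and $A^+$ have density $0$, $1/2$ or $1$ at every point outside of $N$.

At a point of $F:=\partial_*Z\setminus N$, the set $Z$ does not have density zero. The densities of $A^-$ and $A^+$ there must add up to less than $1$, so one of them vanishes. Since $\sigma^+\le\sigma^-$ by \eqref{eq:local}, it follows from \eqref{eq:thin} that $\sigma^+(F)=0$. Using (F1), \eqref{eq:flux} and \eqref{eq:local}, we arrive at
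\[
\gamma\Per(Z)=\gamma\,\|\partial Z\|(F)\le\sigma^-(F)+\sigma^+(F)=\sigma^-(F)-\sigma^+(F)\le\be(\{v=t\}).
\]

\medskip

\noindent\textbf{Step 4.} Finally, let $t>0$, and let $I$ be the countable set of values in $[0,t)$ that $v$ takes on $\RR^2\setminus S$. By Lemma \ref{le:basic}(4), the set $\{w<t\}$ is obtained from $A_t^-$ by removing the disjoint sets $Z_\tau\setminus S$, $\tau\in I$. Each $Z_\tau\cap S$ is Lebesgue-null, so
\[
\bone_{\{w<t\}}=\bone_{A_t^-}-\sum_{\tau\in I}\bone_{Z_\tau}\quad\text{a.e.}
\]
The subadditivity and lower semicontinuity of the total variation, together with \eqref{eq:flux} and \eqref{eq:plateau}, give
\[
\gamma\Per(\{w<t\})\le\gamma\Per(A_t^-)+\sum_{\tau\in I}\gamma\Per(Z_\tau)\le\sigma_t^-(\RR^2)+\be(\{v<t\}).
\]
In view of \eqref{eq:global}, this is the assertion of the theorem.
\end{proof}

\section{Minimal solutions}\label{se:min}

Since $\pi\ge\gamma\,\|\partial\Gamma\|$, Theorem \ref{thm:equi} applies to every admissible equilibrium with $\rho\ge\pi$.

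\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
For $n\ge1$, let $\mathcal A_n$ be the set of admissible equilibria with initial energy $\rho^n:=(1+\frac1n)\,\pi$. This set is not empty: take $\kappa=\rho^n(\RR^2)$, $L\equiv-1/\gamma$, $\beta=0$, and constant paths with $y_0\sim\rho^n/\kappa$, for which $\be=\rho^n$. With $M:=2\pi(\RR^2)+\int_{\RR^2}f^-\,\dd x$, the bound \eqref{eq:Ebound} and Theorem \ref{thm:equi} show that every element of $\mathcal A_n$ satisfies
\begin{equation}\label{eq:M}
0\le\bE_t\le M,\qquad\gamma\Per(\{w^{\QQ,L}<t\})\le M,\qquad t>0.
\end{equation}
Choose an element of $\mathcal A_n$ at which $\int_0^\infty ne^{-n\tau}\,\bE_\tau\,\dd\tau$ is within $e^{-n^2}$ of its infimum over $\mathcal A_n$. Denote its arrival time function by $w^n$ and its cumulative loss by $\bE^n$.

\smallskip

To check property (ii), let $0\le r<t<T$, and let $\hat\bE^n$ be the cumulative loss of an element of $\mathcal A_n$ with $\hat\bE^n\le\bE^n$ on $[0,T]$. The difference $\bE^n-\hat\bE^n$ is non-negative on $[0,T]$ and at least $-M$ afterwards. By monotonicity, it is at least $\bE^n_r-\hat\bE^n_t$ on $[r,t]$. Therefore,
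\[
e^{-n^2}\ge\int_0^\infty ne^{-n\tau}\big(\bE^n_\tau-\hat\bE^n_\tau\big)\,\dd\tau\ge\big(\bE^n_r-\hat\bE^n_t\big)\big(e^{-nr}-e^{-nt}\big)-Me^{-nT},
\]
that is,
\[
\hat\bE^n_t-\bE^n_r\ge-\frac{e^{-n^2}+Me^{-nT}}{e^{-nr}-e^{-nt}}.
\]
The right-hand side tends to zero as $n\to\infty$. This proves (ii), for the whole sequence and for each of its subsequences.

\smallskip

For property (i), it is clear that $\rho^n>\pi$ and $\rho^n(\RR^2)\to\pi(\RR^2)$. Since $w^n\wedge T=T-\int_0^T\bone_{\{w^n<t\}}\,\dd t$, the bound \eqref{eq:M} shows that the total variation of $w^n\wedge T$ is at most $TM/\gamma$. By (F3) and a diagonal argument, there is a subsequence along which $w^n\wedge k$ converges a.e.\ for every integer $k$. Along it, $w^n$ converges a.e.\ to some $w:\RR^2\to[0,\infty]$. Then, $w^n\wedge T\to w\wedge T$ in $L^1_{\mathrm{loc}}$ for all $T>0$, and $w$ is a minimal solution.
\end{proof}

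\subsection{Perimeter of the final aggregate}

\begin{proof}[Proof of Theorem \ref{thm:peri}]
By (F3), Fatou's Lemma and the integrability of $f^-$, the functional
\[
\mathcal F(E):=\gamma\Per(E)+\int_Ef\,\dd x
\]
is lower semicontinuous under a.e.\ convergence of indicator functions. Let $w$ be any minimal solution, with $w^n$ and $\rho^n$ as in Definition \ref{def:min}. Passing to a subsequence, we may assume that $w^n\to w$ a.e. For all but countably many $t>0$, the set $\{w=t\}$ is Lebesgue-null, and then $\bone_{\{w^n<t\}}\to\bone_{\{w<t\}}$ a.e. For such $t$, Theorem \ref{thm:equi} gives
\[
\mathcal F(\{w<t\})\le\liminf_{n\to\infty}\mathcal F(\{w^n<t\})\le\lim_{n\to\infty}\rho^n(\RR^2)=\pi(\RR^2).
\]
Letting $t\uparrow\infty$ through these values, we obtain $\mathcal F(\{w<\infty\})\le\pi(\RR^2)$, which is the desired estimate.
\end{proof}

\section{Example: a thin tree in three dimensions}\label{se:example}

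The dimension matters only in Lemma \ref{le:slice}, and that lemma fails in $\RR^3$ (with $\cH^2$ in place of $\cH^1$). To see this, place a vertex at height $2^{-k}$ above the center of each dyadic subsquare of $K:=[0,1]^2\times\{0\}$ with side $2^{-k}$. Join each vertex by segments to the vertices of its four children, and enumerate these segments. Let $G_j$ be an open neighborhood of the $j$-th segment, with closure in $\{x_3>0\}$ and perimeter at most $2^{-j}$.

The open set $G:=\bigcup_jG_j$ has finite perimeter, and every point of $K$ is accessible from $G$ along a branch of the tree. On the other hand, $\|\partial G\|(K)\le\sum_j\|\partial G_j\|(K)=0$ and $G\subset\{x_3>0\}$, so $G$ has density zero at $\cH^2$-a.e.\ point of $K$. This example limits the method only; we make no claim about the analogues of Theorems \ref{thm:exist} and \ref{thm:peri} for $d\ge3$.

\begin{thebibliography}{ACMM01}
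\bibitem[Luc90]{Lu}
S.~Luckhaus, \emph{Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature}, European J. Appl. Math. \textbf{1} (1990), 101--111.
\end{thebibliography}

\end{document}
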